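\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title[Witnesses with large components]{Hyperfinite graphs have witnesses with large components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every locally finite hyperfinite Borel graph with infinite components is an increasing union of Borel subgraphs $G_n$ whose components are finite and have at least $n$ vertices. This answers a question of Conley, Jackson, Marks, Seward and Tucker-Drob. When the degrees are bounded, the components of $G_n$ can also be kept of size polynomial in $n$. The proof rests on the cut property of minimal spanning trees.
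\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a standard Borel space, and a Borel graph on $X$ is identified with its set of edges, a Borel family of two-element subsets of $X$. Subgraphs have vertex set $X$ unless they are said to be finite. A graph is \emph{component-finite} if each of its connected components is finite. A \emph{witness} for a Borel graph $G$ is a sequence
\[
    G_0\subseteq G_1\subseteq G_2\subseteq\cdots
\]
of component-finite Borel subgraphs with union $G$. The graph is \emph{hyperfinite} if it has a witness, or equivalently, if its connectedness relation is hyperfinite.

Dougherty, Jackson and Kechris \cite[Theorem 5.1]{DJK} showed that witnesses can be slowed down, so that the sizes of the components at each stage are bounded above. In \cite{CJMST20}, Conley, Jackson, Marks, Seward and Tucker-Drob asked for a bound in the other direction: if $G$ is a hyperfinite Borel graph of bounded degree, with all components infinite, does it have a witness in which every component of $G_n$ has at least $n$ vertices? They gave positive answers modulo null sets and modulo meager sets, but the Borel question appears to have remained open.

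What makes this a question about graphs is that the finite pieces must be connected in $G$. Otherwise one could replace $G$ by the graph of a $\mathbb{Z}$-action with the same components. Hyperfinite graphs can behave very differently from $\mathbb{Z}$-actions: the same paper constructs acyclic $d$-regular ones with Borel chromatic number $d+1$. Nevertheless, the answer is positive, and the degrees need not be bounded:

\begin{theorem}\label{thm:main}
Let $G$ be a locally finite hyperfinite Borel graph, all of whose components are infinite. Then $G$ has a witness $(G_n)_{n\in\omega}$ such that every component of $G_n$ has at least $n$ vertices. If the degrees of $G$ are at most $d$, the witness can be chosen so that, for $n\geq1$, every component $C$ of $G_n$ satisfies
\[
    n\leq |C|\leq c\,n^{10},
\]
where $c$ depends only on $d$.
\end{theorem}

An infinite star shows that local finiteness cannot simply be dropped, although it can be weakened (Theorem \ref{thm:general}). The exponent $10$ has not been optimized.

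The difficulty lies in making the subgraphs large and exhaustive at the same time. Adding large finite pieces to a given witness may create infinite components, and for a badly chosen sequence of pieces this happens with every witness (Proposition \ref{prop:example}). We therefore let the witness choose the pieces. The stage at which an edge appears is regarded as its weight, and the pieces are grown by the minimal spanning tree algorithm of Jarn\'{\i}k \cite{Jarnik} and Prim \cite{Prim}. Such pieces can be added to all stages of the witness at once. The outer induction, which feeds each finite layer back into a single-scale construction, is of the kind used in \cite[\S7]{CJMST23} and \cite{Smythe}. There, a bound on dimension or separation index is needed to control the limit; here, none is.

\subsection*{AI disclosure} This note, including its proofs, was written by an AI system.

\section{Witnesses and rankings}

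A hyperfinite graph is locally countable. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, quantifying over the points or the finite subsets of a component then preserves Borelness. We use this without further comment. It will be convenient to record a witness as a single function on the edges.

\begin{definition}
A \emph{ranking} of a Borel graph $G$ is a Borel map $\ell:G\to\omega$ such that
\[
    G[\ell\leq m]=\{e\in G:\ell(e)\leq m\}
\]
is component-finite for every $m\in\omega$.
\end{definition}

If $\ell$ is a ranking, the graphs $G[\ell\leq m]$ form a witness. Conversely, a witness $(L_m)_{m\in\omega}$ gives the ranking $e\mapsto\min\{m:e\in L_m\}$. Any Borel map $G\to\omega$ which lies pointwise above a ranking is again a ranking. Thus edges can always be postponed, and our task is to bring some of them forward.

For the upper bound in Theorem \ref{thm:main}, we need the graph form of the result of \cite{DJK} quoted above.

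\begin{lemma}\label{lem:slow}
Every hyperfinite Borel graph has a witness $(L_n)_{n\in\omega}$ such that each component of $L_n$ has at most $n+1$ vertices.
\end{lemma}

\begin{proof}
Let $(W_k)_{k\in\omega}$ be a witness. Put an edge $e$ in $L_n$ if, for some $k\leq n$, it is an edge of a component of $W_k$ with at most $n+1$ vertices. The graphs $L_n$ increase and contain every edge eventually. Suppose that $x$ is not isolated in $L_n$, and let $k\leq n$ be greatest such that the $W_k$-component $C$ of $x$ has at most $n+1$ vertices. Every point of $C$ yields the same $k$. Hence every edge of $L_n$ which meets $C$ belongs to $W_k$, and so $C$ contains the $L_n$-component of $x$.
\end{proof}

The next result is not used in the proof of Theorem \ref{thm:main}. It shows that the large pieces cannot be prescribed in advance.

\begin{proposition}\label{prop:example}
There are a hyperfinite Borel graph $G$ with degrees at most $4$ and component-finite Borel subgraphs $B_0\subseteq B_1\subseteq\cdots$ such that:
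\begin{enumerate}
    \item every component of $B_n$ has at least $2^n$ vertices;
    \item for every witness $(L_m)_{m\in\omega}$ for $G$, some $B_n\cup L_m$ has an infinite component.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x=\{x_0<x_1<\cdots\}\in[\omega]^\omega$, let $\delta_k(x)=x\setminus\{x_k\}$. The space $X=[\omega]^\omega\times\mathbb{Z}$ is partitioned into the finite sets
\[
    Q_{k,y}=\{(y,-k-1)\}\cup\{(x,k):\delta_k(x)=y\},
    \qquad k\in\omega,\ y\in[\omega]^\omega.
\]
Let $P_{k,y}$ be the path which visits the points of $Q_{k,y}$ in increasing order, for a fixed Borel linear order of $X$. Let $G$ consist of these paths and all edges $\{(x,i),(x,i+1)\}$. Adjacent points have first coordinates with finite symmetric difference, so $G$ is hyperfinite.

Write $N=2^n$. Let $B_n$ consist of the paths $P_{k,y}$ with $k<N$ and the edges $\{(x,i),(x,i+1)\}$ such that $N$ does not divide $i+1$. These graphs increase with $n$ and satisfy (1). Outside $[\omega]^\omega\times[-N,N)$, the components of $B_n$ are segments with $N$ vertices. Inside that set, assign to $(x,i)$ the result of deleting the first $N$ elements of $x$ if $i\geq0$, and the first $N-1$ elements if $i<0$. This assignment is finite-to-one and constant along the edges of $B_n$. So $B_n$ is component-finite.

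Let $(L_m)_{m\in\omega}$ be a witness for $G$, and put $e_x=\{(x,-1),(x,0)\}$. The Borel sets $\{x:e_x\in L_m\}$ cover $[\omega]^\omega$. Borel sets are completely Ramsey and the Ramsey null sets form a proper $\sigma$-ideal, by the theorems of Galvin--Prikry and Ellentuck (see \cite[\S19]{Kechris}). Hence there are $m\in\omega$, a finite set $s\subseteq\omega$ and an infinite set $A\subseteq\omega$ lying above $s$ such that $e_x\in L_m$ for all infinite $x$ with $s\subseteq x\subseteq s\cup A$.

Let $k=|s|$ and choose $n$ with $k<2^n$. The collection of these $x$ is closed under $\delta_k$. For each of them, $(x,0)$ is connected to $(\delta_k(x),-1)$ in $B_n$, and hence to $(\delta_k(x),0)$ in $B_n\cup L_m$. The iterates of $x$ under $\delta_k$ are distinct, which proves (2).
\end{proof}

\section{Invasion and safe subgraphs}

Let $K$ be a locally countable Borel graph on $X$, and $<$ a Borel linear order on its edges. For a finite set $A\subseteq X$, write $\partial_K A$ for the set of edges of $K$ with exactly one endpoint in $A$.

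\begin{definition}
A finite connected subgraph $T$ of $K$ is \emph{safe} for $(K,<)$ if each edge of $T$ is the least element of $\partial_K A$ for some set $A$ of vertices of $T$. A component-finite Borel subgraph of $K$ is \emph{safe} if each of its components is.
\end{definition}

A finite connected union of finite safe subgraphs is safe. For locally finite $K$, the edges which are least in the boundary of some finite set make up the wired minimal spanning forest; see Lyons, Peres and Schramm \cite{LPS}. Safety asks in addition that the finite set lie inside $T$. We will use it through the following form of the classical cut property.

\begin{lemma}\label{lem:parity}
Let $W$ be a walk in $K$ of positive length, with no repeated edge, which begins and ends outside a finite set $A$. Then the greatest edge of $W$ is not the least element of $\partial_K A$.
\end{lemma}

\begin{proof}
The walk uses an even number of edges of $\partial_K A$. So if its greatest edge lies in $\partial_K A$, then a smaller one does too.
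\end{proof}

Fix a Borel linear order on the two-element subsets of $X$. Given a ranking $\ell$, let $<_\ell$ be the order which compares edges by their value under $\ell$, breaking ties by the fixed order. The point of safe subgraphs is that they can be brought forward to stage $0$ without postponing any other edge.

\begin{lemma}\label{lem:absorb}
Let $\ell$ be a ranking of $G$, let $S$ be a component-finite Borel subgraph which is safe for $(G,<_\ell)$, and let $L=G[\ell\leq m]$. Then each component of $S\cup L$ is the union of the $S$-components which meet a single $L$-component. In particular, $S\cup L$ is component-finite.
\end{lemma}

\begin{proof}
Call an edge of $L$ a \emph{link} if its endpoints lie in different $S$-components. We first show that any two links $f\neq f'$ which meet the same $S$-component $C$ lie in the same $L$-component.

Let $P$ be a simple path in $S$, possibly of length $0$, from the endpoint of $f$ in $C$ to the endpoint of $f'$ in $C$. The walk $f,P,f'$ repeats no edge, and it begins and ends outside $C$. Each edge of $P$ is the least element of $\partial_G A$ for some $A\subseteq C$. By Lemma \ref{lem:parity}, the greatest edge of the walk must therefore be $f$ or $f'$. Every edge $e$ of $P$ thus satisfies
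\[
    \ell(e)\leq\max\{\ell(f),\ell(f')\}\leq m,
\]
so $P\subseteq L$, as required.

Now consider a component of $S\cup L$. If it has no link, then it is a single $S$-component, and the $L$-component of any of its points will do. Otherwise, it consists of $S$-components connected to one another by links. By what we have just shown, all of these links lie in one $L$-component, and each of the $S$-components meets a link.
\end{proof}

It remains to find safe subgraphs with large components. We use the following standard selection result.

\begin{theorem}[{\cite[Lemma 7.3]{KM}}]\label{thm:maximal}
Let $E$ be a countable Borel equivalence relation, and $\Phi$ a Borel family of nonempty finite sets, each contained in an $E$-class. Then there is a Borel family $\Psi\subseteq\Phi$ of pairwise disjoint sets such that every member of $\Phi$ meets a member of $\Psi$.
\end{theorem}

\begin{lemma}\label{lem:safe}
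Let $K$ be a locally finite Borel graph with all components infinite, $<$ a Borel linear order on its edges, and $r\geq2$ an integer. Then $K$ has a component-finite Borel subgraph $S$, safe for $(K,<)$, whose components have at least $r$ vertices. If the degrees of $K$ are at most $d$, these components have at most $2dr^2$ vertices.
\end{lemma}

\begin{proof}
For every nonempty finite $A\subseteq X$, the set $\partial_K A$ is finite and nonempty. So we may define the \emph{invasion} from a point $x$ by
\[
    A_1(x)=\{x\},\qquad e_k(x)=\min\partial_K A_k(x),\qquad
    A_{k+1}(x)=A_k(x)\cup e_k(x).
\]
The set $A_k(x)$ has $k$ elements, and the edges $e_1(x),\ldots,e_{k-1}(x)$ form a safe tree $T_k(x)$ on it.

Let $\Phi$ be the family of all vertex sets $F$ of finite safe subgraphs such that $r\leq|F|<2r$. Take $\Psi\subseteq\Phi$ as in Theorem \ref{thm:maximal}, and put $Z=\bigcup\Psi$. For $F\in\Psi$, let $T_F$ be the union of all finite safe subgraphs with vertex set $F$. It is connected and safe.

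Let $x\notin Z$. Since $A_r(x)\in\Phi$, it meets $Z$. Hence there is a greatest $k$ such that $A_k(x)\cap Z=\emptyset$, and $k<r$. For this $k$, write
\[
    D(x)=A_k(x),\qquad J(x)=T_k(x),\qquad t(x)=e_k(x).
\]
Thus $t(x)$ is the edge by which the invasion from $x$ first enters $Z$. It has one endpoint in $D(x)$ and one in $Z$.

\begin{claim}\label{claim:exit}
If $x,y\notin Z$ and $D(x)\cap D(y)\neq\emptyset$, then $t(x)=t(y)$.
\end{claim}

Suppose not. The graph $J(x)\cup J(y)$ is connected and avoids $Z$. So there is a walk which leaves $Z$ along $t(x)$, follows a simple path in $J(x)\cup J(y)$, and returns to $Z$ along $t(y)$. It repeats no edge. Each of its edges is the least element of $\partial_K A$ for some $A$ contained in $D(x)$ or $D(y)$, and hence disjoint from $Z$. For the greatest edge of the walk, this contradicts Lemma \ref{lem:parity}.

\smallskip

For an edge $e$, let $U_e=\{x\notin Z:t(x)=e\}$. By Claim \ref{claim:exit}, we have $D(x)\subseteq U_e$ whenever $x\in U_e$.

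\begin{claim}\label{claim:basin}
Each set $U_e$ has fewer than $r$ elements.
\end{claim}

Suppose that $x_1,\ldots,x_r$ are distinct points of $U_e$. All of the trees $J(x_i)$ contain the endpoint of $e$ outside $Z$, so each union $J(x_1)\cup\cdots\cup J(x_j)$ is connected and safe. Take the least $j$ for which this union has at least $r$ vertices. As each tree has fewer than $r$ vertices, the union has fewer than $2r$. Its vertex set is then a member of $\Phi$ which avoids $Z$, contrary to the choice of $\Psi$.

\smallskip

Let $S$ be the union of the graphs $T_F$, for $F\in\Psi$, and the trees $J(x)\cup\{t(x)\}$, for $x\notin Z$. The sets
\[
    C_F=F\cup\bigcup_{e\in\partial_K F}U_e,\qquad F\in\Psi,
\]
partition $X$. Each is connected in $S$, and every edge of $S$ lies inside one of them, so they are the components of $S$. They have at least $r$ elements, and they are finite by Claim \ref{claim:basin} and local finiteness. Each tree $J(x)\cup\{t(x)\}$ is a stage of the invasion from $x$, so is safe. Every component of $S$ is therefore a finite connected union of safe subgraphs, and $S$ is safe. Finally, if the degrees are at most $d$, then
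\[
    |C_F|\leq|F|\bigl(1+d(r-1)\bigr)\leq 2dr^2.\qedhere
\]
\end{proof}

\section{Proof of the size bounds}

We prove a more general statement, which allows vertices of infinite degree and arbitrary lower bounds.

\begin{theorem}\label{thm:general}
Let $G$ be a Borel graph with a witness $(L_n)_{n\in\omega}$, and suppose that $G$ has a locally finite Borel subgraph $H$ with all components infinite. Let $r_1,r_2,\ldots\geq2$ be integers. Then $G$ has a witness $(G_n)_{n\in\omega}$ such that, for $n\geq1$, every component of $G_n$ has at least $r_n$ vertices.

If $G$ is itself locally finite, we may also arrange that:
\begin{enumerate}
    \item $L_n\subseteq G_n$ for every $n$;
    \item if the degrees of $G$ are at most $d$ and the components of $L_n$ have at most $b_n$ vertices, then the components of $G_n$ have at most $b_n\prod_{j=1}^n(2dr_j^2)$ vertices.
\end{enumerate}
\end{theorem}

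The first assertion of Theorem \ref{thm:main} is the case $H=G$ and $r_n=n+1$. For the second, take $(L_n)_{n\in\omega}$ from Lemma \ref{lem:slow}, and let $r_n=2^{2^n}$. For $n\geq1$, every component $C$ of the resulting $G_n$ satisfies
\[
    r_n\leq|C|\leq(n+1)(2d)^n r_n^4\leq c'r_n^5,
\]
where $c'$ depends only on $d$. Let $n(k)$ be the least $n\geq1$ with $r_n\geq k$. Since $r_1=4$ and $r_{n+1}=r_n^2$, we have $k\leq r_{n(k)}\leq4k^2$ for $k\geq1$. So $(G_{n(k)})_{k\in\omega}$ is the witness required by Theorem \ref{thm:main}, with $c=4^5c'$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $G$ is locally finite, take $H=G$. Put
\[
    K_n=H\cup L_n.
\]
These graphs increase with union $G$, and each is locally finite with all components infinite. We construct rankings $\ell_n$ of $G$, starting from
\[
    \ell_0(e)=\min\{m:e\in L_m\}.
\]

Let $n\geq1$, and suppose that $\ell_{n-1}$ is a ranking. Apply Lemma \ref{lem:safe} to the graph $K_n$, the order $<_{\ell_{n-1}}$ and the integer $r_n$, obtaining $S_n\subseteq K_n$. We first postpone the edges outside $K_n$. For $e\in G$, let $a_n(e)$ be the greatest value of $\ell_{n-1}$ on the edges of the one or two $S_n$-components which meet $e$. Define
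\[
    \ell_n'(e)=
    \begin{cases}
        \ell_{n-1}(e)&\text{if }e\in K_n,\\
        \max\{\ell_{n-1}(e),\,a_n(e)+1\}&\text{if }e\notin K_n.
    \end{cases}
\]
This is a ranking, as it is Borel and lies above $\ell_{n-1}$.

\begin{claim}\label{claim:safe}
$S_n$ is safe for $(G,<_{\ell_n'})$.
\end{claim}

Let $e$ be an edge of a component $C$ of $S_n$. The orders $<_{\ell_{n-1}}$ and $<_{\ell_n'}$ agree on $K_n$, so there is $A\subseteq C$ such that $e$ is the $<_{\ell_n'}$-least element of $\partial_{K_n}A$. Any $f\in\partial_G A\setminus K_n$ meets $C$, and so
\[
    \ell_n'(f)>a_n(f)\geq\ell_{n-1}(e)=\ell_n'(e).
\]
Hence $e$ is the least element of $\partial_G A$, proving the claim.

\smallskip

We now bring $S_n$ forward, setting
\[
    \ell_n(e)=
    \begin{cases}
        0&\text{if }e\in S_n,\\
        \ell_n'(e)&\text{if }e\notin S_n.
    \end{cases}
\]
For every $m$, the graph
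\begin{equation}\label{eq:step}
    G[\ell_n\leq m]=S_n\cup G[\ell_n'\leq m]
\end{equation}
is component-finite, by Claim \ref{claim:safe} and Lemma \ref{lem:absorb}. So $\ell_n$ is a ranking, and the construction continues.

For $n\in\omega$, let
\[
    G_n=G[\ell_n\leq n].
\]
This is a component-finite Borel subgraph of $G$. For $n\geq1$ it contains $S_n$, so its components have at least $r_n$ vertices.

\begin{claim}
The graphs $G_n$ increase, and their union is $G$.
\end{claim}

The rank of an edge of $K_n$ is never raised after stage $n$:
\begin{equation}\label{eq:monotone}
    e\in K_n\quad\Longrightarrow\quad
    \ell_n(e)\geq\ell_{n+1}(e)\geq\ell_{n+2}(e)\geq\cdots.
\end{equation}
An edge $e\notin K_n$ belongs to none of $S_1,\ldots,S_n$, so $\ell_n(e)\geq\ell_0(e)>n$. Thus $G_n\subseteq K_n$, and \eqref{eq:monotone} gives $G_n\subseteq G_{n+1}$. Every $e\in G$ lies in some $K_n$, and then \eqref{eq:monotone} puts $e$ in $G_k$ for all $k\geq\max\{n,\ell_n(e)\}$. This proves the claim, and with it the first part of the theorem.

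\smallskip

Finally, suppose that $H=G$. Then $K_n=G$ and $\ell_n'=\ell_{n-1}$ for every $n\geq1$, so \eqref{eq:step} yields
\[
    G[\ell_j\leq n]=L_n\cup S_1\cup\cdots\cup S_j
\]
for all $j$ and $n$. Taking $j=n$ gives (1). Under the hypotheses of (2), the components of $S_j$ have at most $2dr_j^2$ vertices. By Lemma \ref{lem:absorb}, passing from $G[\ell_{j-1}\leq n]$ to $G[\ell_j\leq n]$ multiplies the greatest size of a component by at most this number. Applying this for $j=1,\ldots,n$ gives (2).
\end{proof}

\end{document}
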